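\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Strong colorings with small monochromatic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the vertices of a graph of maximal degree $d$ be divided into blocks
of size $s$. We prove that if $s\geq d$, then the vertex set splits into
$s$ transversals, each inducing components with at most $p/(s-d+1)$
vertices, where $p$ is the least prime larger than $s$. The threshold
$s\geq d$ is exact for every $d$: below it there need not be even one
transversal with bounded components. This turns the transversal theorem
of Haxell, Szab\'o and Tardos into a decomposition theorem, and it also
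holds for list colorings. The proof has two further consequences. Every
graph has a matching whose removal brings the strong chromatic number
down to $(3/2+o(1))d$. The topological Tverberg theorem for an odd prime
$p$ holds with parts inducing bounded components for all graphs of
maximal degree less than $p$, and this degree bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Connectivity bounds for independence complexes, like those of
Engstr\"om~\cite{E1} and of Szab\'o and Tardos~\cite{ST}, are a standard
source of transversals. Let the vertices of a graph of maximal degree $d$
be divided into blocks of size $s$. There is an independent transversal
if $s\geq 2d$ by a theorem of Haxell~\cite{H1}, and this is
sharp~\cite{ST}. More generally, Haxell, Szab\'o and Tardos~\cite{HST}
found a transversal inducing components with at most $r$ vertices if
\begin{equation}\label{eq:hst}
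  s\geq d+\lfloor d/r\rfloor .
\end{equation}

These theorems produce one color class. A coloring needs $s$ disjoint
transversals, and then no vertex can be wasted. This is the strong
coloring problem of Alon~\cite{A1} and Fellows~\cite{F}. For independent
transversals, Haxell~\cite{H2,H3} showed that $s\geq 3d-1$ is enough, and
later that $s\geq(11/4+o(1))d$ is. Better bounds are known for dense
graphs~\cite{LS}, and when every vertex has few neighbors in each block,
see~\cite{Z}.

We show that \eqref{eq:hst} gives a complete decomposition, up to an
error which comes from the gaps between primes. The least block size that
guarantees a decomposition with bounded components is determined with no
error at all: it is $d$. The strong coloring conjecture, that $2d$ colors
give a proper coloring for every $d$ (see~\cite{ABZ}), is not settled
here.

We work with graph polynomials modulo a prime. In the last section these
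are read as explicit cycles in complexes of colorings.

\subsection{Graphs}
Graphs are finite and simple. Multigraphs may have parallel edges, but no
loops. The degree of $v$ in $H$ is $d_H(v)$, and $G-H$ is $G$ with the
edges of $H$ removed.

Let $V(G)$ be partitioned into \emph{blocks}. A \emph{transversal} has
one vertex from each block. A vertex coloring is \emph{strong} if the
vertices of each block get distinct colors. It has \emph{clustering} $r$
if all components of the subgraphs induced by the color classes have at
most $r$ vertices. Thus clustering $1$ means that the coloring is proper.
The \emph{strong chromatic number} $s\chi(G)$ is the least $s$ such that
every partition into blocks of size at most $s$ admits a proper strong
coloring with $s$ colors.

\subsection{Algebraic tools}
The polynomial of a multigraph $\Gamma$ is
\[P_\Gamma=\prod_{uv\in E(\Gamma)}(x_u-x_v).\]
Its sign depends on an orientation of the edges and will not matter. Its
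use for list colorings is due to Alon and Tarsi~\cite{AT}, and Fleischner
and Stiebitz~\cite{FS} applied it to strong colorings of cycles. Pairs of
edges are exchanged with the Pl\"ucker identity
\begin{equation}\label{eq:pl}
 (x_a-x_b)(x_c-x_z)=(x_a-x_z)(x_c-x_b)+(x_a-x_c)(x_b-x_z).
\end{equation}

\begin{lemma}[Theorem 1.2 of \cite{A2}]\label{lemma:cn}
Let $f$ be a polynomial over a field, of total degree $\sum_v k_v$, in
which $\prod_v x_v^{k_v}$ has a nonzero coefficient. If $L_v$ are subsets
of the field with $|L_v|>k_v$, then $f$ is nonzero at some point of
$\prod_v L_v$.
\end{lemma}

\begin{lemma}\label{lemma:sym}
Let $p$ be a prime and $t=p-1$. As polynomials over $\Fp$,
\[\sum_{\pi\in S_t}\prod_{i=1}^t(y_i-z_{\pi(i)})
  =1+\sum_{c\in\Fp}\prod_{i=1}^t(y_i+c)(z_i+c).\]
\end{lemma}
\begin{proof}
Write $e_j$ for the elementary symmetric polynomials. The left side is
\[\sum_{j=0}^t(-1)^j\,j!\,(t-j)!\;e_{t-j}(y)\,e_j(z).\]
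Since $(-1)^jj!\,(t-j)!=t!=-1$ in $\Fp$, this equals $-e_t(y,z)$. The
right side is $1+\sum_{j=0}^{2t}e_{2t-j}(y,z)\sum_c c^j$. The inner sum
is $-1$ for $j=t$ and $j=2t$, and it is $0$ otherwise. So the right side
is also $-e_t(y,z)$.
\end{proof}

Lemma~\ref{lemma:sym} is an elementary form of a known fact from
representation theory, that the symmetrizer on $p-1$ strands is
negligible in characteristic $p$. See Goodman and Wenzl~\cite{GW} for the
version at roots of unity.

\section{Graph polynomials and strong colorings}

In this section $V$ is a set partitioned into blocks $V_1,\dots,V_m$ of
size exactly $s$, and $p$ is any prime larger than $s$.

\subsection{A product of determinants}
Let $K$ be the union of the complete graphs on the blocks. For
$f\in\Fp[x_v\mid v\in V]$, let $\Lambda(f)$ be the coefficient of
$\prod_v x_v^{s-1}$ in $fP_K$. We call $f$ \emph{small} if its degree in
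each variable is at most $s-1$. By $f(x+c)$ we mean that $c$ is added to
every variable.

\begin{lemma}\label{lemma:lambda}
The linear functional $\Lambda$ has these properties:
\begin{itemize}
\item[(a)] It vanishes on homogeneous polynomials of degree other than
$|V|(s-1)/2$.
\item[(b)] $\Lambda(P_K)\neq 0$.
\item[(c)] If $h$ is small, then
$\Lambda\bigl(\sum_{c\in\Fp}h(x+c)\bigr)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds since $P_K$ is homogeneous of degree $|V|(s-1)/2$. The
factor of $P_K$ belonging to a block is a Vandermonde determinant.
Expanding these determinants gives
\begin{equation}\label{eq:det}
 \Lambda\Bigl(\prod_{v\in V} f_v(x_v)\Bigr)
 =\pm\prod_{i=1}^m\det\bigl([x^j]f_v\bigr)_{v\in V_i,\;0\leq j<s}
\end{equation}
for univariate polynomials $f_v$, with a sign that does not depend on
them. Hence $\Lambda(P_K)=\pm(s!)^m$, which is nonzero as $p>s$.

The substitution $x\mapsto x+c$ has determinant $1$ on the univariate
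polynomials of degree less than $s$. By \eqref{eq:det} and linearity,
$\Lambda(h(x+c))=\Lambda(h)$ for all small $h$. The value in (c) is
therefore $p\Lambda(h)=0$.
\end{proof}

\subsection{Good graphs}

\begin{definition}
Let $H$ be a graph on $V$. A \emph{completion} of $H$ is an
$(s-1)$--regular multigraph $\Gamma$ on $V$ which contains $H$ and has
$\Lambda(P_\Gamma)\neq0$. A graph with a completion is \emph{good}.
\end{definition}

The graph without edges is good, with $K$ as a completion. All degrees in
a good graph are at most $s-1$.

\begin{lemma}\label{lemma:color}
If $H$ is good and every vertex has a list of $s$ colors, then $H$ has a
proper strong coloring from the lists.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a completion. The integer polynomial $P_\Gamma P_K$ has
degree $|V|(s-1)$. Its coefficient of $\prod_vx_v^{s-1}$ is nonzero,
since it is nonzero modulo $p$. Regard the colors as rational numbers and
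apply Lemma~\ref{lemma:cn}.
\end{proof}

The next lemma is the heart of the paper. It lets us enlarge a good graph
by one edge, using only local information.

\begin{lemma}\label{lemma:add}
Let $H$ be good, and let $T$ be a connected graph on a set $S\subseteq V$
with $|S|\geq2$ and no edge in common with $H$. If $d_H(v)<s-1$ for all
$v\in S$, and
\[\sum_{v\in S}\bigl(s-1-d_H(v)\bigr)\geq p-1,\]
then $H+e$ is good for some edge $e$ of $T$.
\end{lemma}
\begin{proof}
Assume that no $H+e$ with $e\in E(T)$ is good.

\textbf{Step 1.} \emph{If $\Gamma$ is a completion of $H$, then no edge
of $\Gamma-H$ has both ends in $S$.}

Otherwise choose $\Gamma$ and such an edge $ab$ so that the distance from
$a$ to $b$ in $T$ is minimal. By our assumption this distance is at least
two. Let $c$ follow $a$ on a shortest path to $b$ in $T$. Since
$d_H(c)<s-1$, there is an edge $cz$ in $\Gamma-H$, and it is not the edge
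$ab$.

Apply \eqref{eq:pl} to these two factors of $P_\Gamma$. Each of the two
resulting terms is either zero or, up to sign, the polynomial of an
$(s-1)$--regular multigraph containing $H$. On at least one of them
$\Lambda$ is nonzero. So there is a completion $\Gamma'$ such that
$\Gamma'-H$ contains $cb$ or $ac$. Both pairs are closer in $T$ than $a$
and $b$, which is a contradiction.

\textbf{Step 2.} Fix a completion $\Gamma$ and put $t=p-1$. By Step~1 and
the degree condition, $\Gamma-H$ has $t$ different edges
$a_1b_1,\dots,a_tb_t$ with $a_i\in S$ and $b_i\notin S$. Their ends may
repeat. Write $P_\Gamma=R\prod_i(x_{a_i}-x_{b_i})$, so that the factors
of $R$ include those of $P_H$. For $\pi\in S_t$ let
\[f_\pi=R\prod_{i=1}^t(x_{a_i}-x_{b_{\pi(i)}}).\]
Let $\pi'$ arise from $\pi$ by exchanging the values at $i$ and $j$. By
\eqref{eq:pl}, the difference $f_\pi-f_{\pi'}$ is either zero or, up to
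sign, the polynomial of an $(s-1)$--regular multigraph containing $H$ and
an additional edge $a_ia_j$. Step~1 shows that $\Lambda$ vanishes on it.
Thus $\Lambda(f_\pi)=\Lambda(P_\Gamma)$ for all $\pi$, and
\[\Lambda\Bigl(\sum_{\pi\in S_t}f_\pi\Bigr)
  =t!\,\Lambda(P_\Gamma)\neq0.\]

On the other hand, $h=R\prod_ix_{a_i}x_{b_i}$ is small and $R(x+c)=R$. By
Lemma~\ref{lemma:sym},
\[\sum_{\pi\in S_t}f_\pi=R+\sum_{c\in\Fp}h(x+c).\]
Now $\Lambda(R)=0$ by Lemma~\ref{lemma:lambda}(a), and $\Lambda$ vanishes
on the last sum by Lemma~\ref{lemma:lambda}(c). This contradiction
finishes the proof.
\end{proof}

\subsection{Small components}

\begin{lemma}\label{lemma:max}
Let $G$ be a graph on $V$ of maximal degree at most $d$, where $d\leq s$.
If $H$ is a maximal good spanning subgraph of $G$, then every component
of $G-H$ has at most $p/(s-d+1)$ vertices.
\end{lemma}
\begin{proof}
Put $F=G-H$ and $\mu(v)=s-1-d_H(v)$. Then $\mu(v)\geq0$ and
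\begin{equation}\label{eq:mu}
  \mu(v)\geq s-1-d+d_F(v).
\end{equation}
Let $C$ be the vertex set of a component of $F$, and let
$S=\{v\in C\mid\mu(v)>0\}$. As $s\geq d$, a vertex with $\mu(v)=0$ has
degree at most one in $F$. Hence $F[S]$ is connected or $S$ is empty.

If $|S|\leq1$, then $\sum_{v\in C}\mu(v)\leq s-1\leq p-2$. If $|S|\geq2$,
then the same bound $p-2$ follows from the maximality of $H$ and
Lemma~\ref{lemma:add} with $T=F[S]$. The component has at least $|C|-1$
edges, so summing \eqref{eq:mu} over $C$ gives
\[p-2\geq|C|(s-1-d)+2(|C|-1)=|C|(s-d+1)-2.\qedhere\]
\end{proof}

\begin{theorem}\label{theorem:main}
Let $G$ be a graph of maximal degree at most $d$, partitioned into blocks
of size at most $s$. Let $p$ be a prime, and assume that $p>s\geq d$. For
any lists of $s$ colors on the vertices, $G$ has a strong coloring from
the lists with clustering
\[\left\lfloor\frac{p}{s-d+1}\right\rfloor .\]
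\end{theorem}
\begin{proof}
Fill up the blocks with isolated vertices, which get arbitrary lists. Let
$H$ be a maximal good spanning subgraph of $G$, and color it by
Lemma~\ref{lemma:color}. All monochromatic edges of $G$ belong to $G-H$,
so Lemma~\ref{lemma:max} bounds the clustering.
\end{proof}

\section{Decompositions into transversals}

When the blocks have size $s$, a strong coloring with $s$ colors is a
partition into $s$ transversals. We first determine for which $s$ the
clustering can be bounded. For a single transversal the answer $s\geq d$
is known~\cite{HST,ST}. The lower bound below is the standard example,
and it is included for completeness.

\begin{theorem}\label{theorem:threshold}
Let $d$ and $s$ be positive integers.
\begin{itemize}
\item[(a)] If $s\geq d$, then every graph of maximal degree at most $d$
with blocks of size $s$ splits into $s$ transversals inducing components
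with at most $2d$ vertices.
\item[(b)] If $s<d$, then for every $r$ there is a graph of maximal
degree at most $d$ with blocks of size $s$, in which every transversal
induces a component with more than $r$ vertices.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), choose a prime $s<p\leq2s$ by Bertrand's postulate. Since
$s\leq d(s-d+1)$, the clustering in Theorem~\ref{theorem:main} is at most
$2d$.

For (b), take $s$ disjoint rooted trees in which every vertex of depth
less than $r$ has $s$ children and the vertices of depth $r$ are leaves.
The roots form one block, and the children of each vertex that is not a
leaf form a block. The degrees are at most $s+1$. A transversal contains
a root, a child of that root, and so on down to a leaf.
\end{proof}

Next we prescribe the clustering. Let $p$ be the least prime larger than
$s$, and put $\gamma(s)=p-s-1$. By Baker, Harman and Pintz~\cite{BHP},
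$\gamma(s)=O(s^{0.525})$.

\begin{corollary}\label{cor:hst}
Let $r\geq1$. A graph of maximal degree $d$ with blocks of size $s$
splits into $s$ transversals inducing components with at most $r$
vertices, provided that
\[s\geq d+\left\lfloor\frac{d+\gamma(s)}{r}\right\rfloor .\]
\end{corollary}
\begin{proof}
The condition says that $r(s-d+1)>d+p-s-1$, or equivalently that
$p<(r+1)(s-d+1)$. Apply Theorem~\ref{theorem:main}.
\end{proof}

If $s+1$ is a prime, this is exactly condition \eqref{eq:hst} for one
transversal, and in general it agrees with it asymptotically. For
example, $(3/2+o(1))d$ colors give a strong coloring whose monochromatic
edges form a matching. We do not claim that the factor $1+1/r$ is optimal
for a fixed $r\geq2$.

Kostochka, Pelsmajer and West~\cite{KPW} conjectured that for $s>d$, a
graph with $n$ vertices and maximal degree $d$ can be properly colored
from any lists of size $s$ with no color used more than
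$\lceil n/s\rceil$ times. Theorem~\ref{theorem:main}, applied to any
partition into $\lceil n/s\rceil$ blocks of size at most $s$, gives such
a coloring with bounded clustering in place of properness, already for
$s=d$.

\section{One set of edges for all partitions}

So far the edges that may become monochromatic were chosen after the
blocks. When $s=p-1$ they can be chosen in advance.

\begin{lemma}\label{lemma:indep}
If $p$ is odd and $s=p-1$, then the good graphs on $V$ do not depend on
the partition of $V$ into blocks of size $s$.
\end{lemma}
\begin{proof}
Identify functions $\Fp^V\to\Fp$ with polynomials of degree less than $p$
in each variable. A function is small if and only if it sums to zero over
each single variable when the others are fixed.

Let $f$ be the polynomial of an $(s-1)$--regular multigraph, and let $f'$
be obtained by exchanging two variables $x_u$ and $x_v$. Any two
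partitions differ by a permutation of $V$, so it is enough to show that
$\Lambda(f')=-\Lambda(f)$.

The function $g=f+f'$ is small, symmetric in $x_u$ and $x_v$, and
invariant under $x\mapsto x+c$. Write it as $g(x_u,x_v,y)$. With brackets
denoting indicator functions, define
\[h=\bigl([x_u=0]+[x_v=0]\bigr)\,g(x_u,x_v,y)-[x_u=x_v]\,g(0,x_v,y).\]
The sum of $h$ over $x_u$ is $g(0,x_v,y)-g(0,x_v,y)=0$. Its sum over
$x_v$ is $g(x_u,0,y)-g(0,x_u,y)=0$. Its sums over the other variables
vanish too, so $h$ is small. Furthermore
\[\sum_{c\in\Fp}h(x+c)=2g-[x_u=x_v]\sum_{c\in\Fp}g(-c,x_v,y)=2g.\]
By Lemma~\ref{lemma:lambda}(c) we get $\Lambda(g)=0$.
\end{proof}

\begin{theorem}\label{theorem:universal}
Let $G$ be a graph of maximal degree $d$, and let $p>d$ be an odd prime.
There is a subgraph $F$ of $G$ whose components have at most $p/(p-d)$
vertices, such that
\[s\chi(G-F)\leq p-1.\]
In particular, $G$ has a matching $M$ with
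$s\chi(G-M)\leq 3d/2+O(d^{0.525})$.
\end{theorem}
\begin{proof}
Put $s=p-1$ and $n=|V(G)|$. Add isolated vertices until there are $ns$
vertices. Every partition of $V(G)$ into blocks of size at most $s$ then
extends to a partition of all vertices into blocks of size $s$.

Let $H$ be a maximal good spanning subgraph for one such partition, and
put $F=G-H$. Lemma~\ref{lemma:max} bounds the components of $F$. By
Lemma~\ref{lemma:indep} the graph $H$ is good for all partitions, and
Lemma~\ref{lemma:color} gives the colorings.

For the last statement let $p$ be the least odd prime larger than $3d/2$.
Then $p/(p-d)<3$, so the edges of $F$ form a matching.
\end{proof}

Some graphs have $s\chi(G)\geq2d$, by~\cite{ST}. The theorem shows that
this can always be destroyed by removing at most one edge at each vertex.
Removing a subgraph with components of order at most $r$ brings the bound
down to $(1+1/r+o(1))d$. This approaches the obvious lower bound for a
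graph whose maximal degree is still close to $d$.

\section{Tverberg partitions}

Let $p$ be a prime and let $f$ be a continuous map to $\R^D$ from a
simplex with $(D+1)(p-1)+1$ vertices. A \emph{Tverberg coloring} uses $p$
colors on the vertices, so that the images of the $p$ faces spanned by
the color classes have a common point. B\'ar\'any, Shlosman and
Sz\H{u}cs~\cite{BSS} proved that there is one. Conditions on a graph
which ensure a proper Tverberg coloring were studied
in~\cite{E2,EN,BB}, through the connectivity of complexes of partial
colorings. For bounded clustering we find the exact degree condition. In
place of connectivity we compare degrees of maps modulo $p$, as was done
for chessboard complexes in~\cite{BMZ,VZ}.

\begin{theorem}\label{theorem:tverberg}
Let $p$ be an odd prime, and let $G$ be a graph with $(D+1)(p-1)+1$
vertices and maximal degree $d<p$. Every continuous map $f$ from the
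simplex on $V(G)$ to $\R^D$ has a Tverberg coloring with clustering
$\lfloor p/(p-d)\rfloor$. For graphs of maximal degree $p$, the
clustering has no bound independent of $D$.
\end{theorem}
\begin{proof}
Put $s=p-1$. Add a set $Z$ of $s-1$ isolated vertices, and divide the
resulting set $V$ of $n=(D+2)s$ vertices into blocks
$V_1,\dots,V_{D+2}$ of size $s$. Let $H$ be a maximal good spanning
subgraph, with a completion $\Gamma$. By Lemma~\ref{lemma:max} it is
enough to find a proper coloring of $H$ whose restriction to $V(G)$ is a
Tverberg coloring.

\textbf{A cycle.} Let $X$ be the simplicial complex whose facets are the
sets $\sigma_x=\{(v,x_v)\mid v\in V\}$, for proper colorings
$x\colon V\to\Fp$ of $H$. Orient the facets by a fixed order on $V$. The
group $\Fp$ acts freely on $X$ by translating the colors. The chain
\[\zeta=\sum_xP_\Gamma(x)\,\sigma_x\]
with coefficients in $\Fp$ is invariant. It is a cycle, because
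$P_\Gamma$ vanishes on the improper colorings of $H$ and sums to zero
over each variable.

Let $W\subset\R^{\Fp}$ be the space of vectors with coordinate sum zero,
and let $w_c$ be the orthogonal projection to $W$ of the $c$th unit
vector. Up to scaling, the only linear relation among these vectors is
$\sum_cw_c=0$. For an equivariant map
$\varphi\colon X\to W^{D+2}\setminus\{0\}\simeq S^{n-1}$, define
\[\deg\varphi=\varphi_*(\zeta)\in H_{n-1}(S^{n-1};\Fp)\cong\Fp.\]
This does not depend on $\varphi$. Indeed, the action on $X$ is free and
the sphere is $(n-2)$--connected, so after an equivariant homotopy two
such maps agree on the $(n-2)$--skeleton. Their difference cochain is
constant on the orbits of facets, since a group of odd order preserves
the orientation of the sphere. Each orbit has $p$ elements, so the
cochain vanishes on $\zeta$.

\textbf{A map of nonzero degree.} For $v\in V_i$, send $(v,c)$ to $w_c$
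in the $i$th copy of $W$, and extend linearly. A block has only $p-1$
vertices, so this is a simplicial map to the join of $D+2$ copies of the
boundary of $\mathrm{conv}\{w_c\}$. Consider the facet of the join that
omits $w_0$ in every copy. Its coefficient in the image of $\zeta$ is
\[\pm\sum_x\mathrm{sgn}(x)P_\Gamma(x).\]
Here $x$ runs over the colorings that map each block bijectively to
$\Fp\setminus\{0\}$, and $\mathrm{sgn}(x)$ is the product of the signs of
these bijections. If $P_\Gamma$ is replaced by a small product
$\prod_vf_v(x_v)$, then the sum becomes
$\prod_i\det(f_v(c))_{v\in V_i,\,c\neq0}$. By \eqref{eq:det}, this is the
value of $\Lambda$ times a fixed power of a nonzero Vandermonde
determinant, up to a fixed sign. By linearity, the degree is a nonzero
multiple of $\Lambda(P_\Gamma)$, and hence nonzero.

\textbf{A map of degree zero.} Assume that the desired coloring does not
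exist. Take a point $\sum_v\lambda_v(v,x_v)$ of $X$. Let $\mu_c$ be the
total weight of the vertices of $V(G)$ with color $c$, and if $\mu_c>0$
let $y_c$ be their weighted average in the simplex. Send the point to
\[\Bigl(\;\sum_{c\in\Fp}w_c\otimes\mu_c\bigl(1,f(y_c)\bigr),\;
 \sum_{v\in Z}\lambda_vw_{x_v}\Bigr)\in(W\otimes\R^{D+1})\oplus W,\]
where terms with $\mu_c=0$ are read as zero. This map is continuous and
equivariant. Its first entry is zero only if the vectors
$\mu_c(1,f(y_c))$ are all equal. By our assumption this forces all
$\mu_c$ to be zero. Its second entry is zero only if $\lambda_v=0$ for
all $v\in Z$, since $|Z|<p$. So the map avoids the origin.

The second entry always lies in a cone spanned by at most $p-2$ of the
$w_c$, while $\dim W=p-1$. Hence the map misses a ray, and its degree is
zero. This contradiction proves the first statement.

\textbf{Optimality.} Take the forest of
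Theorem~\ref{theorem:threshold}(b) with $s=p-1$ and $r\geq2$. It has
maximal degree $p$. Let $D+1$ be its number of blocks, and add an
isolated vertex $z$. Map the $i$th block to the $i$th vertex of a
$D$--simplex, map $z$ to the barycenter, and extend affinely.

Consider a Tverberg coloring with common point $y$, and a positive
barycentric coordinate $i$ of $y$. Each of the $p-1$ color classes
without $z$ contains a vertex of the $i$th block, and this exhausts the
block. So the remaining class must use $z$ with positive weight to reach
$y$. Then all coordinates of $y$ are positive, and each class without $z$
contains a transversal. It therefore induces a component with more than
$r$ vertices.
\end{proof}

\end{document}
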